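# G/G Theories at Large Rank and Arbitrary Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is known that group-level duality turns the large $N$ limit of $SU(N)_K/SU(N)_K$, at fixed level $K$, into a BF theory with gauge group $SU(K)$. We let the level grow with the rank in any manner, and compute the Verlinde numbers in positive genus for insertions of arbitrary size. The relative error depends only on $\min(N,K)$. In genus one, if one insertion is far from the simple currents, the answer is $N\prod_{k\ge1}|1-z^k|^{-2}$ times the product of the quantum dimensions. Here $z$ is the product of the normalized traces of the holonomies.

The proof rests on an exponential bound for the modular matrix which is uniform in rank and level. We also show that the BF formula for closed surfaces remains asymptotically correct exactly when $K^3=o(N)$.

## I. Introduction

The topological theories $G_K/G_K$ are among the few gauge theories whose correlators are known exactly on every Riemann surface. On a surface of genus $g$ with insertions $b_1,\dots,b_s$, they are the Verlinde numbers [2,4]
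$$\dim V_{g,s}=\sum_a S_{0a}^{\,2-2g-s}\prod_{i=1}^sS_{ab_i},\tag{1.1}$$
where $S$ is the modular matrix and $a$ runs over the integrable representations. At large level they give the volumes of moduli spaces of flat connections, that is, BF theory [3]. Isidro, Nunes and Schnitzer [1] combined this with group-level duality [5] to find the limit of large rank. For $SU(N)_K$ on a closed surface with $g\ge2$, their result is
$$\dim V_{g,0}\sim (N/K)^g\,N^{(g-1)(K^2-1)}\,{\rm Vol}\,{\cal M}_g(SU(K))\qquad(N\to\infty,\ K\text{ fixed}),\tag{1.2}$$
and there is a similar formula with insertions. The argument needs $K$ to be fixed. It says nothing about the 't Hooft limit, in which $N$ and $K$ are comparable and the insertions have of order $N^2$ boxes.

In this paper we remove the restriction on the level for $SU(N)_K$. Put
$$n=N+K,\qquad M=\min(N,K),\qquad [x]=\frac{|\sin(\pi x/n)|}{\sin(\pi/n)}.$$
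Let $U_b=\exp(2\pi i(b+\rho)/n)\in SU(N)$ be the holonomy attached to $b$, and let $\chi_a$ be the ordinary character. Define
$$d_a=\frac{S_{0a}}{S_{00}}=\chi_a(U_0),\qquad \varphi(a,b)=\frac{S_{ab}S_{00}}{S_{0a}S_{0b}}=\frac{\chi_a(U_b)}{d_a},\qquad z_b=\frac{{\rm tr}\,U_b}{[N]}.\tag{1.3}$$
One has $|z_b|\le1$, with equality for the simple currents. We assume that the total number of boxes $\sum|b_i|$ is divisible by $N$, since (1.1) vanishes otherwise. Then
$$\dim V_{g,s}=N\,S_{00}^{2-2g}\,d_{b_1}\cdots d_{b_s}\;Z_{g,s},\qquad Z_{g,s}=\frac1N\sum_a d_a^{2-2g}\prod_i\varphi(a,b_i).\tag{1.4}$$
The prefactor is an explicit product of sines, so the problem is to find $Z_{g,s}$.

**Theorem 1.** *Put $z=z_{b_1}\cdots z_{b_s}$.*

*(a) If $g\ge2$ and $M$ is large enough, then*
$$Z_{g,s}=1+2[N]^{2-2g}\,{\rm Re}\,z+O_g(M^{4-4g}).\tag{1.5}$$
*(b) If $|z_{b_1}|\le1-\delta$ with $\delta>0$, and $M\ge M_0(\delta)$, then*
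$$Z_{1,s}=\prod_{k=1}^\infty\frac1{|1-z^k|^2}+O_\delta(M^{-2}).\tag{1.6}$$
*The implied constants do not depend on $N$, $K$, $s$ or the $b_i$.*

Thus the torus amplitude is the oscillator partition function of a free boson with nome $z$. Some condition on the insertions is needed, since with none $\dim V_{1,0}=\binom{n-1}{K}$.

Part (b) is the main result. In genus one no power of $d_a$ damps the sum (1.4), and all the decay must come from the modular matrix itself. In Section II we define a size $\ell(a)$, which for small representations is comparable to the number of boxes and antiboxes.

**Theorem 2.** *For each $\delta>0$ there are $c_\delta>0$ and $M_0(\delta)$ with the following property. If $M\ge M_0(\delta)$ and $|z_b|\le1-\delta$, then for every integrable $a$*
$$|\varphi(a,b)|\le e^{-c_\delta\,\ell(a)}.\tag{1.7}$$

The expansion of large $N$ amplitudes in composite representations is due to Gross and Taylor [6], and a formal $q$-deformed version appears in [7]. For ordinary Yang–Mills theory on closed surfaces the limit was proved in [8], where Euler's product arises on the torus from the area term. Part (a) is the finite-level counterpart of the Witten zeta estimates used there. At finite level, Guilhot, Lecouvey and Tarrago [9] studied fusion products at fixed $N$. Ben-Hamou and Tarrago [10] estimated $\varphi(a,b)$ for one-column $b$, with $N$ and $K$ comparable.

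The closest work is that of Avni, Glazer, Keevash and Lifshitz [11]. They bound $|\chi(U)|/\chi(1)$ for compact classical groups in terms of ${\rm tr}\,U$. This is the infinite-level counterpart of Theorem 2, and we claim no novelty for that limiting case. Their bound does not give (1.7), because in the 't Hooft limit $d_a$ is exponentially smaller than the ordinary dimension.

Three devices used below also occur in [11]: reduction to hooks by Giambelli's identity, separation of eigenvalues (see also [12]), and passage to a convolution power (which goes back to [13]). At finite level, however, there is no group on which to use concentration of measure. We replace it by an exact identity for fusion products, derived from Frobenius' elliptic determinant.

In Section II we bound characters by their hooks. Section III shows that fusion spreads the eigenvalues of a holonomy evenly. Theorem 2 is proved in Section IV, and Theorem 1 in Section V, where we also find the range of validity of (1.2). The estimates of quantum dimensions are proved in an Appendix.

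Throughout, $c$ and $C$ are positive constants which may change from line to line. They are absolute unless a subscript shows otherwise, and $M$ is always taken sufficiently large.

## II. Particles, Holes and Hooks

The shifted weight $a+\rho$ determines, up to rotation, a set $I$ of $N$ sites of the circle $\mathbb Z_n$. We call these sites particles, and the other $K$ sites holes. The affine Dynkin labels count the holes between successive particles. Sets modulo rotation therefore correspond to orbits of the simple currents, and each orbit has at most $N$ elements. The identity corresponds to $I_0=\{1,\dots,N\}$.

Let $J$ be the set belonging to $b$, and $\omega=e^{2\pi i/n}$. The eigenvalues of $U_b$ are the $\omega^y$, $y\in J$, up to a common phase. The Kac–Peterson formula [14] gives
$$|S_{ab}|=\frac{|\det(\omega^{xy})_{x\in I,\,y\in J}|}{\sqrt{Nn^{N-1}}},\qquad d_a=\frac{\Delta(I)}{\Delta(I_0)},\qquad \Delta(I)=\prod_{\{x,y\}\subset I}[x-y].\tag{2.1}$$
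For disjoint sets, $\Delta(A,B)$ denotes the product of $[x-y]$ over $A\times B$. We use $[x]\le x$ for $x\ge1$, and $[x]\ge cx$ for $0\le x\le3n/4$. Also $2M/\pi\le[N]\le M$.

Moving $a$ along its orbit multiplies $\varphi(a,b)$ by a power of $e^{2\pi i|b|/N}$, so the summand in (1.4) is constant on orbits. Complementary minors of a unitary matrix have equal modulus. Hence exchanging particles with holes, and $N$ with $K$, preserves $d_a$, $|\varphi(a,b)|$ and $|z_b|$. This is group-level duality.

We write $v\sim b_1\cdots b_m$ for a random weight which takes the value $v$ with probability $N^v_{b_1\cdots b_m}d_v/\prod d_{b_i}$, where $N^v_{b_1\cdots b_m}$ is the fusion multiplicity. It can be generated one factor at a time. Verlinde's formula and the Perron–Frobenius theorem give
$$\langle\varphi(a,v)\rangle=\prod_i\varphi(a,b_i),\qquad|\varphi(a,b)|\le1.\tag{2.2}$$

**The size of a representation**

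Cut the circle into two arcs, each containing half of the particles and half of the holes, rounded either way. Such a cut exists. Indeed, if $N\le K$, an arc of length $\lfloor N/2\rfloor+\lfloor K/2\rfloor$ contains on average between $(N-1)/2$ and $N/2$ particles. This number changes by at most one when the arc is moved by one site, so it takes the value $\lfloor N/2\rfloor$.

Mark one of the two cut points. Let the arcs to its right and left contain $N_\pm$ particles and $K_\pm$ holes. Label the sites $1-K_-,\dots,N+K_+$, so that the mark lies between $N_-$ and $N_-+1$. Then $I$ defines a composite representation $[\lambda,\mu]$ in the orbit of $a$, with highest weight $(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$. The rows of $\lambda$ and $\mu$ count the holes between the mark and each particle.

Put $P=I\setminus I_0$ and $H=I_0\setminus I$. Each arc contains equally many points of $P$ and $H$, say $r_\pm$, and $r=r_++r_-\le M$. To each of these $2r$ points we attach a *leg* $k\in\{\frac12,\frac32,\dots\}$. This is its distance to $N+\frac12$ in the right arc, and to $\frac12$ in the left arc. The legs are the modified Frobenius coordinates of $\lambda$ and $\mu$. Their sum is $|\lambda|+|\mu|$, and each value occurs at most four times. Define
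$$\Phi_x(k)=x\log(1+k/x),\qquad\Phi=\Phi_M,\qquad\ell(a)=\min\sum_{\rm legs}\Phi(k).\tag{2.3}$$
The minimum is over marked cuts, and from now on we use a minimizing one. The size $\ell$ is invariant under group-level duality.

The function $\Phi_x(k)$ increases with $x$ and is at most $k$. For $k\le M$ we have $\Phi(k)\ge k\log2$. At least $r$ legs are $\ge r/8$, so
$$r^2\le C\sum_{\rm legs}\Phi_r(k)\le C\ell(a).\tag{2.4}$$
The four sets of legs determine the orbit. Hence, for $\sigma>0$ and $M\ge2/\sigma$,
$$\sum_{\rm orbits}e^{-\sigma\ell(a)}\le\prod_k\big(1+(1+k/M)^{-\sigma M}\big)^4\le\prod_k\big(1+(1+\sigma k/2)^{-2}\big)^4<\infty.\tag{2.5}$$

*By duality we may assume $N\le K$ in proving Theorem 2. We do so until the end of Section IV, and in the Appendix.* For $0<\tau\le1$ we then have
$$\Phi_{\tau N}(k)\le\tau N\log(1/\tau)+\tau\Phi(k).\tag{2.6}$$

For particles $x,y$, let $D(x,y)$ be the smaller of the numbers of holes on the two arcs joining them. Then $\phi(x,y)=\log(1+D(x,y)/N)$ satisfies the triangle inequality. Put $\Lambda(a)=\sum_{x,y\in I}\phi(x,y)$. The Appendix proves that
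$$c\,\ell(a)\le\Lambda(a)\le C\log d_a,\tag{2.7}$$
$$\log d_a\ge\sum_{\rm legs}\Big(\max\big\{k\log(N/k)-Ck,\ c\,\Phi(k)\big\}-C\Phi_r(k)\Big).\tag{2.8}$$

**Hooks**

For $U=U_v$ and $0<R<1$, set
$$A_U(R)=\max_{|w|=R}\ \max_\pm|\det(1-wU)|^{\pm1},\qquad\beta_U(k)=\inf_R R^{-k}A_U(R).$$

**Lemma 1.** *For every $a$,*
$$\log|\chi_a(U)|\le\sum_{\rm legs}\big(\log\beta_U(k)+C\log(1+k)\big).\tag{2.9}$$

*Proof.* Let $\mathbf u^x$ be the vector of $x$-th powers of the eigenvalues of $U$. Expand $\mathbf u^x=\sum_{y\in I_0}B_{xy}\mathbf u^y$. Weyl's formula gives Giambelli's identity in the form $|\chi_a(U)|=|\det(B_{xy})_{x\in P,\,y\in H}|$. For $x=N+p$ and $y=N+1-q$, the entry $B_{xy}$ is up to sign the hook Schur function [15]
$$\sum_{l=0}^{q-1}(-1)^lh_{p+l}\,e_{q-1-l}=\sum_{l=1}^{p}(-1)^{l-1}h_{p-l}\,e_{q-1+l}.\tag{2.10}$$
Cauchy's estimate gives $|h_j|\le A_U(R)R^{-j}$ and $|e_j|\le A_U(R')R'^{-j}$ for any two radii $R,R'$.

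Suppose that $y$ is in the right arc. Use the first sum if $R'\le R$, and the second otherwise. In both cases each term is at most
$$A_U(R)A_U(R')\,R^{-p}R'^{-q}\min(R,R'),$$
and $\min(R,R')\le\sqrt{RR'}$. If $y$ is in the left arc, use the second sum and $|e_{q-1+l}|=|e_{y-l}|$. Each term is then at most $A_U(R)A_U(R')R^{1-p}R'^{\,1-y}$.

Thus, if $k$ and $k'$ are the legs of $x$ and $y$,
$$|B_{xy}|\le(k+\tfrac12)(k'+\tfrac12)\,\beta_U(k)\beta_U(k').$$
The same holds for $x$ in the left arc, by reflection. The determinant has $r!$ terms, and $r!\le2^rr_+!\,r_-!\le\prod_{x\in P}(2k+1)$. ∎

If $A_U(R)\le(1-R)^{-x}$ for all $R$, the choice $R=k/(k+x)$ gives
$$\log\beta_U(k)\le k\log(1+x/k)+\Phi_x(k)\le x+\Phi_x(k).\tag{2.11}$$
This always holds with $x=N$. In particular, $\log d_a\le C(N^2+\ell(a))$. We call $v$ *$\tau$-uniform* if $A_{U_v}(R)\le(1-R)^{-\tau N}$ for all $R$.

## III. Fusion and Equidistribution

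We show that a bounded fusion power of $b$ is $\tau$-uniform with overwhelming probability. Write $T_j(U)={\rm tr}\,U^j$.

**The first trace**

Fix $0<t\le\frac12$, and let $\theta(w)=\prod_{j\ge0}(1-t^{2j}w)(1-t^{2j+2}/w)$. Frobenius' determinant formula [16] reads
$$\det_{i,j\le N}\frac{\theta(\zeta x_iy_j)}{\theta(\zeta)\theta(x_iy_j)}=\frac{\theta(\zeta\prod_i x_iy_i)}{\theta(\zeta)}\ \frac{\prod_{i<j}x_jy_j\,\theta(x_i/x_j)\,\theta(y_i/y_j)}{\prod_{i,j}\theta(x_iy_j)}.\tag{3.1}$$
Let $U,U'\in U(N)$ have eigenvalues $u_i,u'_j$. Take $x_i=tu_i$, $y_j=\bar u'_j$ and $\zeta=-t^{1-N}$, and divide by the two Vandermonde determinants. The right side becomes a nonzero constant times
$$G(U,U')=\theta\Big(-t\,\frac{\det U}{\det U'}\Big)\exp\sum_{j\ge1}\frac{2t^j\,{\rm Re}\,T_j(U)\overline{T_j(U')}-t^{2j}\big(|T_j(U)|^2+|T_j(U')|^2\big)}{j(1-t^{2j})}.\tag{3.2}$$
The theta factor is a squared modulus, and lies between two positive constants. Therefore
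$$\log G(U,U')=2t\,{\rm Re}\,T_1(U)\overline{T_1(U')}+O(t^2N^2+1).$$

On the left of (3.1), each entry is a function of $u_i\bar u_j'$ which is analytic near the unit circle. Expand it in a Laurent series and apply the Cauchy–Binet formula. This gives an absolutely convergent sum over the irreducible characters of $U(N)$,
$$G(U,U')=\sum_\chi g_\chi\,\chi(U)\overline{\chi(U')},$$
with coefficients independent of $U$ and $U'$.

On the points $U_v$, each $\chi$ is either zero or $\pm\chi_a$ for an integrable $a$. So (2.2) gives $\langle\chi(U_v)\rangle\chi(U_0)=\chi(U_b)\chi(U_{b'})$ for $v\sim bb'$. Since $\chi(U_0)$ is real, we obtain for $|\xi|=1$ the exact identity
$$\big\langle G(\xi U_v,U_0)\big\rangle=G(\xi U_b,U_{b'}^{-1}).\tag{3.3}$$
Put $y=2t\xi$. For every complex $|y|\le1$ it follows that
$$\big\langle\exp\big([N]^2\,{\rm Re}\,yz_v\big)\big\rangle\le\exp\Big([N]^2\,{\rm Re}\,(yz_bz_{b'})+C(|y|^2N^2+1)\Big).\tag{3.4}$$

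**Lemma 2.** *Given $\delta,\kappa\in(0,1)$, there are $m_1$ and $\gamma_1>0$ with the following property. If $|z_b|\le1-\delta$ and $v\sim(b\bar b)^{m_1}$, then ${\rm Prob}(|z_v|>\kappa)\le e^{-\gamma_1N^2}$ for large $N$.*

*Proof.* Choose $m_1$ with $(1-\delta)^{2m_1}\le\kappa/2$. Apply (3.4) to one factor at a time, starting with the last. Each step replaces $y$ by $yz_b$ or $y\bar z_b$, which stays in the unit disc. Hence
$$\log\big\langle\exp([N]^2{\rm Re}\,yz_v)\big\rangle\le\tfrac12\kappa|y|[N]^2+Cm_1(|y|^2N^2+1).$$
If $|z_v|>\kappa$, then ${\rm Re}(i^lz_v)>\kappa/\sqrt2$ for one of $l=0,1,2,3$. Apply Markov's inequality with $y=i^lc\kappa/m_1$. ∎

**The higher traces**

**Lemma 3.** *Given $\delta$ and $\tau$, there are $m$ and $\gamma>0$ with the following property. If $|z_b|\le1-\delta$ and $v\sim(b\bar b)^m$, then for large $N$ the weight $v$ is $\tau$-uniform except with probability $e^{-\gamma N^2}$.*

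*Proof.* There are four steps.

(i) The function $\vartheta\mapsto\log|1-Re^{i\vartheta}|$ has mean zero and total variation at most $4\log\frac1{1-R}$. The inequalities of Koksma and Erdős–Turán [17] therefore give
$$\log A_U(R)\le C\Big(\frac N{j_0}+\sum_{j\le j_0}\frac{|T_j|}j\Big)\log\frac1{1-R}.$$
Put $F=\sum_{j\le j_0}|T_j|^2/j$. We can choose $j_0$ and $\epsilon$, depending only on $\tau$, so that $F(U_v)\le\epsilon^2N^2$ implies that $v$ is $\tau$-uniform.

Let $\kappa$ be small and $l=\lfloor\kappa N^2\rfloor$. On the points $U_v$, expand $F^l=\sum_af_a\chi_a$ in integrable characters. Each $T_j$ is a signed sum of hooks with $j$ boxes. So every $a$ which occurs lies in a fusion product of at most $2j_0l$ fundamentals and antifundamentals. Each such factor exchanges a particle with a neighbouring hole, and changes $\Lambda$ by at most $2$. By (2.7), all these $a$ have
$$\ell(a)\le C_\tau\kappa N^2.\tag{3.5}$$
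In this proof the constants $C_\tau$ are independent of $\kappa$ and $\delta$.

(ii) Suppose that $|z_v|\le\kappa$. For $R\le\frac12$ we have $\log A_{U_v}(R)\le\kappa NR+NR^2$. Taking $R=\sqrt{k/N}$ gives
$$\log\beta_{U_v}(k)\le\tfrac k2\log(N/k)+\kappa N+k\qquad(k\le N/4).$$
For $k>N/4$, (2.11) gives $\log\beta_{U_v}(k)\le C\Phi(k)$. On the other hand, (2.8) gives
$$\log d_a\ge\sum_{k\le N/4}k\log(N/k)-C\ell(a).$$
There are at most $2N$ legs, so Lemma 1 yields $|\chi_a(U_v)|^2\le d_a\,e^{C\ell(a)+4\kappa N^2}$.

For $a$ satisfying (3.5), Lemma 2 and (2.2) now give
$$|\varphi(a,b)|^{2m_1}\le d_a^{-1/2}e^{C_\tau\kappa N^2}+e^{-\gamma_1N^2}.$$
If the first term is the larger, we square the inequality. If the second is the larger, we raise it to a high power and use $d_a\le e^{C_\tau N^2}$. In either case, for $m$ large in terms of $\delta,\tau,\kappa$,
$$d_a|\varphi(a,b)|^{2m}\le4e^{C_\tau\kappa N^2}.\tag{3.6}$$

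(iii) The $\chi_a$ are orthonormal for the measure $S_{0v}^2$. Hence $\sum|f_a|^2=\sum_vS_{0v}^2F^{2l}$. For $|w|=1$ we have $|1-w|\le t^{-1/2}|1-tw|$. With $t=1-1/N$ and $j_0\le N/2$, this gives
$$\prod_{i\ne j}|u_i-u_j|\le t^{-N(N-1)/2}(1-t)^{-N}\exp\Big(-\sum_j\frac{t^j|T_j|^2}j\Big)\le e^{N/2}N^Ne^{-F/2}.$$
The left side equals $Nn^{N-1}S_{0v}^2$, and there are at most $n^{N-1}/(N-1)!$ weights. So $\sum_vS_{0v}^2e^{F/2}\le e^{3N/2}$, and therefore
$$\Big(\sum|f_a|^2\Big)^{1/2}\le e^N(4l)^l.\tag{3.7}$$

(iv) For $v\sim(b\bar b)^m$ we have $\langle F^l\rangle=\sum_af_ad_a|\varphi(a,b)|^{2m}$. By (2.5) and (3.5), this sum has at most $CNe^{C_\tau\kappa N^2}$ terms. Combining (3.6), (3.7) and the Cauchy–Schwarz inequality,
$${\rm Prob}(F>\epsilon^2N^2)\le(\epsilon N)^{-2l}\langle F^l\rangle\le C^N\big(C_\tau\kappa/\epsilon^2\big)^l.$$
Choose $\kappa$ so that $C_\tau\kappa/\epsilon^2\le e^{-2}$. For large $N$ the right side is then at most $e^{-\kappa N^2}$. ∎

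## IV. A Bound on the Modular Matrix

**Uniform holonomies**

**Lemma 4.** *There are absolute constants $\tau,c>0$ such that $|\varphi(a,v)|\le e^{-c\ell(a)}$ for every $a$ and every $\tau$-uniform $v$.*

*Proof.* We choose a small $\tau_0$ first, and then $\tau\le\tau_0$.

Suppose that $r\le x=\tau_0N$. By (2.8), (2.9) and (2.11), a leg $k$ contributes to $\log|\varphi(a,v)|$ at most
$$k\log(1+x/k)+C\Phi_x(k)-\max\{k\log(N/k)-Ck,\ c\Phi(k)\}.$$
For $k\le\sqrt{\tau_0}N$ this is at most $k\big(\log(2\sqrt{\tau_0})+C\big)$, which is below $-\Phi(k)$ if $\tau_0$ is small. For $k>\sqrt{\tau_0}N$ we have $\Phi(k)\ge c\sqrt{\tau_0}N$. By (2.6), the first two terms are then at most $C\sqrt{\tau_0}\log(e/\tau_0)\,\Phi(k)$. For small $\tau_0$ they are less than half of the last term. This proves the lemma when $r\le\tau_0N$.

Suppose that $r>\tau_0N$. Then $\ell(a)\ge c\tau_0^2N^2$ by (2.4). From (2.6), (2.9) and (2.11),
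$$\log|\chi_a(U_v)|\le C\tau\log(e/\tau)N^2+C\tau\,\ell(a).$$
By (2.7), this is at most $\frac12\log d_a$ once $\tau$ is small enough. Hence $|\varphi(a,v)|\le d_a^{-1/2}\le e^{-c\ell(a)}$. ∎

**Very large representations**

When $K\gg N$, the size $\ell(a)$ can be much larger than $N^2$. The exceptional probability in Lemma 3 is then too large, and a direct estimate is needed.

**Lemma 5.** *If $|z_b|\le1-\delta$, then $|\varphi(a,b)|\le\exp\big(C_\delta N^2-c_\delta\ell(a)\big)$.*

*Proof.* The eigenvalues of $U_b$ satisfy $\sum_{i,j}|u_i-u_j|^2=2N^2-2|T_1|^2\ge2\delta N^2$. Divide them by a random diameter of the unit circle into groups $J_1,J_2$, of sizes $N_1,N_2$. Two points $u,u'$ are separated with probability comparable to $|u-u'|$. So $N_1N_2$ has mean at least $c\delta N^2$, while
$$Y=\sum_{J_1\times J_2}\log\frac2{|u-u'|}\ge0$$
has mean at most $CN^2$. Choose a diameter which maximizes $N_1N_2-c'\delta Y$, with $c'$ small. Then $N_1N_2\ge c_\delta N^2$ and $Y\le C_\delta N^2$.

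Expand the numerator of Weyl's formula by Laplace's rule along $J_1$ and $J_2$. The terms correspond to divisions $I=I_1\sqcup I_2$ with $|I_i|=N_i$. To each factor apply $|\varphi|\le1$, for $SU(N_i)$ at level $n-N_i$. Writing $d(I_i)$ for the corresponding quantum dimension, we get
$$|\chi_a(U_b)|\le2^Ne^Y\max d(I_1)d(I_2).$$
By (2.1), $d_a\ge d(I_1)d(I_2)\Delta(I_1,I_2)N^{-N_1N_2}$. Hence
$$|\varphi(a,b)|\le e^{C_\delta N^2}\max\prod_{I_1\times I_2}\frac N{[x-y]}.\tag{4.1}$$

Let $|x-y|$ denote distance in $\mathbb Z_n$. It is at least $D(x,y)$, so
$$\log\frac{[x-y]}N\ge\phi(x,y)-C-\log^+\frac N{|x-y|}.$$
For fixed $x$, the last term sums over $y$ to at most $2N$. The product in (4.1) is therefore at most $\exp\big(CN^2-\sum_{I_1\times I_2}\phi\big)$.

The triangle inequality gives $\sum_{I_1\times I_1}\phi\le(2N_1/N_2)\sum_{I_1\times I_2}\phi$, and similarly for $I_2$. Thus $\sum_{I_1\times I_2}\phi\ge c_\delta\Lambda(a)$, and (2.7) completes the proof. ∎

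**Proof of Theorem 2**

Lemma 5 gives (1.7) when $\ell(a)\ge C_\delta N^2$, with a suitably large $C_\delta$. The case $\ell(a)=0$ is trivial. In the remaining range, $\log2\le\ell(a)\le C_\delta N^2$. Take $\tau$ from Lemma 4, and $m,\gamma$ from Lemma 3. By (2.2),
$$|\varphi(a,b)|^{2m}\le e^{-c\ell(a)}+e^{-\gamma N^2}\le\big(1+e^{-\gamma N^2/2}\big)e^{-c_\delta\ell(a)}.$$
For large $N$, the first factor on the right is absorbed by halving $c_\delta$. ∎

## V. Verlinde Numbers at Large Rank and Level

We now allow either of $N,K$ to be the smaller. Call a composite $a=[\lambda,\mu]$ *small* if $\nu=|\lambda|+|\mu|\le M^{1/3}$. Its affine Dynkin label exceeds $K/2$. So the small representations lie in distinct orbits, each of $N$ elements.

Every other orbit has $\ell(a)\ge M^{1/3}\log2$. By (2.5), these orbits contribute $O(e^{-cM^{1/3}})$ to $Z_{g,s}$. For $g\ge2$ this follows from (2.7) and $|\varphi|\le1$. For $g=1$ it follows from Theorem 2, with constants depending on $\delta$.

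**Small representations**

Write $z^a=z^{|\lambda|}\bar z^{|\mu|}$, $a^t=[\lambda^t,\mu^t]$ and $\varrho_b=\max(|z_b|,\frac12)$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. We claim that
$$\chi_a(U_b)=\frac{f^\lambda f^\mu[N]^\nu}{|\lambda|!\,|\mu|!}\Big(z_b^a+B_a(b)+O(\varrho_b^\nu\nu^4M^{-2})\Big),\tag{5.1}$$
where $B_{a^t}=-B_a$ and $B_a(b)=O(\varrho_b^\nu\nu^2/M)$.

To see this, start from Koike's formula [18],
$$\chi_{[\lambda,\mu]}(U)=\sum_\zeta(-1)^{|\zeta|}s_{\lambda/\zeta}(U)\,s_{\mu/\zeta^t}(U^{-1}).$$
Expand each skew Schur function as a sum over permutations [15]. The symmetric group characters which appear are bounded by $f^{\lambda/\zeta}$ and $f^{\mu/\zeta^t}$.

Put $X=\varrho_b[N]$, so that $|T_1|\le X$. For $0<j<n$ we have $|T_j|\le M\le4X$, because the sum of $\omega^{jy}$ over all sites vanishes. Consider a permutation of $j$ letters which is a product of $i$ transpositions and no fewer. It contributes a product of traces of modulus at most $X^j(4/X)^i$, and there are at most $\nu^{2i}$ such permutations.

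For $\zeta=\emptyset$, the identity gives $z_b^a$. The single transpositions give $B_a$, which changes sign when the diagrams are transposed. The other permutations fall within the error. Finally, since $\sum_{|\zeta|=i}f^{\lambda/\zeta}\le f^\lambda$, the terms with $|\zeta|=i\ge1$ contribute $O(\varrho_b^\nu(\nu/X)^{2i})$ to the bracket. This proves (5.1).

Dividing by the case $b=0$ gives
$$\varphi(a,b)=z_b^a+B'_a(b)+O(\varrho_b^\nu\nu^4M^{-2}),\tag{5.2}$$
where $B'$ has the same two properties as $B$.

**Genus $g\ge2$**

The representations with $\nu\le1$ give the two main terms of (1.5). By (5.1), $d_a\ge[N]^\nu/(2\,\nu!)$, and there are at most $4^\nu$ composites with a given $\nu$. So the remaining small representations contribute at most
$$\sum_{2\le\nu\le M^{1/3}}4^\nu\big(2\,\nu!/[N]^\nu\big)^{2g-2}=O_g(M^{4-4g}).$$
This proves Theorem 1(a).

**Genus one**

To keep the error independent of $s$, we fuse all insertions but the first. Let $v\sim b_2\cdots b_s$ and $z'=z_{b_2}\cdots z_{b_s}$, so that $\langle z_v\rangle=z'$. For the adjoint representation,
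$$\varphi({\rm adj},b)=\frac{[N]^2|z_b|^2-1}{[N]^2-1},$$
which lies between $-1/([N]^2-1)$ and $|z_b|^2$. By (2.2), $\langle\varphi({\rm adj},v)\rangle\le|z'|^2+1/([N]^2-1)$. It follows that $\langle|z_v-z'|^2\rangle\le2/[N]^2$.

Taylor's formula in the unit disc then gives $\langle z_v^a\rangle=z'^a+O(\nu^2M^{-2})$. Average (5.2) over $v$, and multiply by (5.2) for $b_1$. The result is
$$\prod_i\varphi(a,b_i)=z^a+B''_a+O\big(\varrho_{b_1}^\nu\nu^4M^{-2}\big),\qquad B''_{a^t}=-B''_a.$$

Now sum over small $a$. The terms $B''_a$ cancel. The errors add up to $O_\delta(M^{-2})$, because $\varrho_{b_1}\le\max(1-\delta,\frac12)$ and the number of partitions grows subexponentially. Extending the main term to all pairs of partitions costs an exponentially small error. Therefore
$$Z_{1,s}=\sum_{\lambda,\mu}z^{|\lambda|}\bar z^{|\mu|}+O_\delta(M^{-2}),$$
which is (1.6). This completes the proof of Theorem 1. ∎

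**Comparison with BF theory**

Take $g\ge2$, $s=0$, $K\ge2$ and $N\to\infty$. Let $\zeta_K=\sum(\dim a)^{2-2g}$, summed over the irreducible representations of $SU(K)$. Duality and Witten's formula [1,3] give
$$S_{00}^{-2}=Nn^{K-1}\prod_{j<K}\Big(2\sin\frac{\pi j}n\Big)^{-2(K-j)},\qquad {\rm Vol}\,{\cal M}_g(SU(K))=K^g\zeta_K\prod_{j<K}(2\pi j)^{(2-2g)(K-j)}.$$
The ratio of the left side of (1.2) to the right side is therefore
$$\frac{Z_{g,0}}{\zeta_K}\,\Big(1+\frac KN\Big)^{(g-1)(K^2-1)}\ \prod_{j<K}\Big(\frac{\pi j/n}{\sin(\pi j/n)}\Big)^{(2g-2)(K-j)}.\tag{5.3}$$

The first factor tends to $1$ however $K$ varies. For bounded $K$ this is (1.2). For $K\to\infty$, both $Z_{g,0}$ and its fixed-$K$ limit $\zeta_K$ tend to $1$, by (1.5).

The other two factors are at least $1$. The logarithm of the product is at least a constant times $K^4/n^2$, and is of that order when $K\le N$. Hence *(1.2) holds if and only if $K^3/N\to0$*. If $N^{(g-1)(K^2-1)}$ is replaced by $n^{(g-1)(K^2-1)}$, it holds if and only if $K^2/N\to0$. Beyond these ranges one must use (1.4) and (1.5).

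## Summary

We have extended the large rank limit of $SU(N)_K/SU(N)_K$ from fixed level to a level which grows in any way. For $g\ge2$ the orbit of the identity dominates, whatever the insertions. For $g=1$ all small composite representations contribute, and their sum is Euler's product evaluated at the normalized trace of the holonomies. The remaining representations are controlled by the uniform bound (1.7).

We have not treated $Sp(N)$ or ${\rm Spin}(N)$, genus zero, or the limit $|z|\to1$ in genus one. It would be interesting to know whether an analogue of (3.3) leads to the same picture for the other classical groups.

## Appendix A

We prove (2.7) and (2.8), for $N\le K$. Put $L(x)=\log[x]$. On $0<x<n$ it satisfies $-L''(x)\ge1/x^2$.

**1. The bound $\Lambda\le C\log d_a$**

Go forward from a particle $x$ to the $j$-th next particle $y$, where $1\le j<N$, and let $\eta$ be the number of holes passed. Then $[x-y]=[j+\eta]$ and $D(x,y)=\min(\eta,K-\eta)$.

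For fixed $j$, the sum of $\eta$ over $x$ is $jK$ for every set $I$. For $I_0$, each $\eta$ is $0$ or $K$. Hence (2.1) gives
$$2\log d_a=\sum_{x\ne y}W(j,\eta),\qquad W(j,\eta)=L(j+\eta)-\Big(1-\frac\eta K\Big)L(j)-\frac\eta KL(j+K).$$
Since $W(j,\eta)=W(N-j,K-\eta)$, we may assume that $\eta\le K/2$. The Green function of the interval $[0,K]$ gives
$$W=\int_0^K\min(\eta,w)\Big(1-\frac{\max(\eta,w)}K\Big)\big(-L''(j+w)\big)\,dw\ \ge\ \frac14\int_0^{3K/4}\frac{\min(\eta,w)}{(N+w)^2}\,dw.$$
Extended to infinity, the last integral equals $\log(1+\eta/N)$. Because $N\le K$, the part beyond $3K/4$ is at most a constant times the part between $K/2$ and $3K/4$. So $W\ge c\,\phi(x,y)$, as required.

**2. The bound $\ell\le C\Lambda$**

Take any cut as in Section II, with cut points $o$ and $o'$. For a particle $x$, let $\eta(x)$ and $\eta'(x)$ count the holes in its arc between $x$ and these two points. If $o$ is marked, the $\eta(x)$ are the rows of $\lambda$ and $\mu$.

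The leg of a point $x\in P$ is at most $\eta(x)$. The legs of $H$ add up to at most $\sum_x\min(\eta(x),N)$. Therefore $\ell(a)\le C\sum_x\Phi(\eta(x))$, and likewise with $\eta'$. For $x$ and $y$ in different arcs,
$$D(x,y)=\min\big(\eta(x)+\eta(y),\ \eta'(x)+\eta'(y)\big).$$

Call $x$ near $o$ if $\eta(x)\le\eta'(x)$, and near $o'$ otherwise. In each arc, at least half of the particles are near one of the two points.

Suppose that it is the same point for both arcs, say $o$. For $y$ near $o$ we have $\eta'(y)\ge cK$, and so $D(x,y)\ge c\,\eta(x)$ for every $x$ in the other arc. This gives $\Lambda\ge c\sum_x\Phi(\eta(x))$.

Otherwise, at least $cN^2$ pairs have $D(x,y)\ge cK$. Then $\Lambda\ge cN\Phi(K)\ge c\sum_x\Phi(\eta(x))$ again.

**3. The bound (2.8)**

Write the indicator function of $I$ as that of $I_0$ plus $f=1_P-1_H$. Separating the terms linear and quadratic in $f$ in the logarithm of (2.1) gives
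$$d_a=\frac{\Delta(P)\Delta(H)}{\Delta(P,H)}\prod_{\rm legs}\alpha(k),\qquad\alpha(k)=[N]^{1/2}\prod_{l=1}^{k-1/2}\frac{[N\pm l]}{[l]}.\tag{A.1}$$
The upper sign applies to $P$, where $l\le K/2$. The lower sign applies to $H$, where $l\le N/2$.

In these ranges each ratio is at least $1$, and $[N\pm l]\ge cN$. So $\alpha$ is nondecreasing, and $\alpha(k)\ge(cN/k)^k$. For a small constant $c_0$, this gives $\log\alpha(k)\ge\Phi(k)$ when $k\le c_0N$. By monotonicity it gives $\log\alpha(k)\ge cN$ for larger $k$. Only legs of $P$ can exceed $N$, and for them
$$\alpha(k)\ge\prod_{i=1}^N\frac{[k-\frac12+i]}{[i]}\ge(ck/N)^N.$$
Together these show that $\log\alpha(k)\ge\max\{k\log(N/k)-Ck,\ c\Phi(k)\}$.

It remains to bound the first factor in (A.1). Extend $L$ to $\mathbb Z_n$ by $L(0)=-\log2$. Its second difference $\nabla^2L$ is then nonpositive away from $0$, and has total sum zero. The Fourier coefficients therefore satisfy
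$$\Big(2\cos\frac{2\pi j}n-2\Big)\hat L(j)=\sum_{x\ne0}\nabla^2L(x)\Big(\cos\frac{2\pi jx}n-1\Big)\ge0.$$
So the form $Q(f)=\frac12\sum f(x)f(y)L(x-y)$ is negative semidefinite on functions of sum zero. Split $f=f_++f_-$ according to the two arcs. Then
$$\log\frac{\Delta(P)\Delta(H)}{\Delta(P,H)}=Q(f)+r\log2\ge2Q(f_+)+2Q(f_-).$$

Consider the parts $P_+,H_+$ in the right arc, assuming $r_+>0$. Distances within the arc are less than $3n/4$. Hence $\Delta(P_+)$ and $\Delta(H_+)$ are each at least $\prod_{i<j\le r_+}c(j-i)$, and their product is at least $(cr_+)^{r_+^2}$.

Points of $P_+$ and $H_+$ with legs $k,k'$ are at distance $k+k'\le r_+(1+k/r_+)(1+k'/r_+)$. Therefore
$$-Q(f_+)\le Cr_+^2+\sum_{\text{right legs}}\Phi_{r_+}(k).$$
The left arc is the same. By (2.4), the first factor in (A.1) is at least $\exp\big(-C\sum\Phi_r(k)\big)$. This proves (2.8).
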